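\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PR}{\mathit{PR}}

\begin{document}
\title{\bf A short proof that optimal mechanisms have simple menus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a seller who offers two items to one buyer with independent, additive values. Wang and Tang showed that, under conditions on the power rates of the two densities, an optimal mechanism has a simple menu. Their main theorem says that four menu items suffice when the power rates are constant and sum to at least $-3$.

We prove this theorem in about a page, using only integration by parts and the convexity of functions of one variable. Revenue is bounded in terms of the buyer's utility on two edges of the type space. When one edge is fixed, the bound improves as the utility on the other moves towards an explicit target with one kink, and a single chord makes the required move. The same method gives Wang and Tang's three-item theorem, their six-item theorem for increasing power rates, and their five-item theorem for unit demand. We also put their proof of menu monotonicity in closed form.
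\end{abstract}

\section{Introduction}

Optimal mechanism design asks how a seller who knows only the distribution of values should sell in order to maximize revenue. For one item and one buyer, a posted price is optimal~\cite{Mye}. For two items the answer can be complicated. The optimal menu may contain a continuum of lotteries~\cite{DDT}, revenue may fall when values rise~\cite{HR}, and with correlated values no bounded menu size guarantees a positive fraction of the optimum~\cite{HN}.

More is known for two independent items with regular densities. Manelli and Vincent~\cite{MV06} and Pavlov~\cite{Pav2} solved the first uniform cases. Giannakopoulos and Koutsoupias~\cite{GK} used duality to solve a class of distributions on $[0,1]^2$ that includes monomial densities. Thirumulanathan, Sundaresan and Narahari used duality for uniform values on any rectangle~\cite{TSN1}, and on a family of rectangles under unit demand~\cite{TSN2}. Thirumulanathan~\cite{Thi} recently gave conditions for deterministic optimality with nondecreasing densities.

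Wang and Tang~\cite{WT} (see also~\cite{TW}) bound the menu size without solving for the mechanism. Theirs is the only argument we know that covers all constant power rates on all rectangles. It starts from a characterization by Pavlov~\cite{Pav1}, classifies the partitions of the type space, and improves the utility on two segments of an edge separately. It then joins the improvements through an auxiliary nonconvex utility, and removes a fifth menu item by a theorem of Manelli and Vincent~\cite{MV07}.

In this paper we give a direct proof, which assumes none of these results. The \emph{power rate} of a density $f_i$ is $\PR_i(s)=sf_i'(s)/f_i(s)$. The theorems fall into two parts.
\begin{itemize}
\item Part I (Section~\ref{sec:I}). If $\PR_1+\PR_2\le-3$, some optimal menu is monotone. Here we only shorten the construction of~\cite{WT}.
\item Part II (Section~\ref{sec:II}). If $\PR_1+\PR_2\ge-3$, we obtain the following bounds.
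\begin{enumerate}
\item Constant power rates need at most 4 menu items. This is the main theorem.
\item Power rates in a range set by the lowest values need at most 3.
\item Identical densities with weakly increasing power rate need at most 6.
\item Uniform densities with a unit-demand buyer need at most 5.
\end{enumerate}
\end{itemize}

Several ingredients come from earlier work. Lowering the utility while keeping its values on the upper boundary is Pavlov's idea~\cite{Pav1}. The height $p$ in Lemma~\ref{lem:target} plays the role of the boundary functions $s_i$ of~\cite{GK} and the outer boundary functions of~\cite{DDT}. Replacing a convex utility by chords is the basic move of~\cite{WT}; Bikhchandani and Mishra~\cite{BM} use a related straightening for identical objects. What we add is to let the two upper edges vary independently, and to observe that the pointwise best reply of one edge to the other has a single kink. This removes the need to describe the partition, to split an edge, or to join anything back together.

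\section{The setting}

The buyer's type $(x,y)$ lies in $V=[a_1,b_1]\times[a_2,b_2]$, where $0\le a_i<b_i$. The values are independent, with positive, bounded, differentiable densities $f_1$ and $f_2$.

A mechanism assigns to each type a \emph{menu item} $(q_1,q_2,t)$, consisting of two allocation probabilities and a payment. The item gives utility $q_1x+q_2y-t$, so we identify it with a plane. Each type must weakly prefer its own item to all others, and its utility $u(x,y)$ must be nonnegative. We count the null item $(0,0,0)$ in the size of a menu.

The utility $u$ is the upper envelope of the planes in the menu. It is therefore \emph{feasible}: convex, nonnegative, and nondecreasing and $1$-Lipschitz in each variable. Since $(q_1,q_2)=\nabla u$ almost everywhere, the revenue is
\[
R(u)=\iint_V (xu_x+yu_y-u)\,f_1f_2 .
\]
Conversely, every feasible $u$ is implemented by offering its supporting planes. If $u$ is the maximum of $n$ planes with gradients in $[0,1]^2$, then $n$ menu items suffice.

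We write $s^+=\max\{s,0\}$. A function $\tilde g$ lies \emph{between} $g$ and $T$ if $\min\{g,T\}\le\tilde g\le\max\{g,T\}$ at every point.

\section{Revenue in terms of utility}

Put $A_i=a_if_i(a_i)\ge0$, $B_i=b_if_i(b_i)>0$ and $\Delta(x,y)=3+\PR_1(x)+\PR_2(y)$. We always assume one of the two conditions of~\cite{WT}:
\[
\textbf{Condition 1: }\ \Delta\le0\text{ on }V.\qquad\qquad \textbf{Condition 2: }\ \Delta\ge0\text{ on }V.
\]
Since $(sf_i)'=(1+\PR_i)f_i$, integration by parts in each variable\footnote{Under either condition the everywhere differentiable function $sf_i(s)$ has a derivative bounded on one side, so it is absolutely continuous.} gives the standard formula (cf.~\cite{MV06,WT})
\begin{equation}\label{eq:R}
R(u)=B_2\int u(x,b_2)f_1\,dx+B_1\int u(b_1,y)f_2\,dy-N(u),
\end{equation}
where
\[
N(u)=A_2\int u(x,a_2)f_1\,dx+A_1\int u(a_1,y)f_2\,dy+\iint_V u\,\Delta f_1f_2 .
\]

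An optimal $u$ exists and has $u(a_1,a_2)=0$. Indeed, subtracting a positive $u(a_1,a_2)$ raises every payment. The feasible functions with $u(a_1,a_2)=0$ form a compact set by Arzel\`a--Ascoli, and $R$ is continuous on it by~\eqref{eq:R}.

The improvements in~\cite{WT} are weak, so each theorem there asserts that \emph{some} optimal mechanism has the stated form. We state the theorems in this way. Proposition~\ref{prop:every} adds that the main theorem holds for every optimal mechanism.

\section{Part I: monotone menus}\label{sec:I}

Under Condition 1 the seller gains from raising $u$ anywhere off the bottom and left edges. So we make each plane as steep as those two edges allow.

\begin{theorem}[{\cite[Theorem 4.2]{WT}}]
Under Condition 1, some optimal menu can be indexed by a real number $s$ so that $q_1(s)$ and $q_2(s)$ increase weakly and $t(s)$ increases strictly.
\end{theorem}

\begin{proof}
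Let $u$ be optimal and $S=b_1-a_1+b_2-a_2$. For $s\in[0,S]$ define
\[
q_1(s)=\min\Big\{1,\inf_{x>a_1}\frac{u(x,a_2)+s}{x-a_1}\Big\},\qquad
q_2(s)=\min\Big\{1,\inf_{y>a_2}\frac{u(a_1,y)+s}{y-a_2}\Big\},
\]
and $t(s)=s+a_1q_1(s)+a_2q_2(s)$. These functions have the required monotonicity. The plane of item $s$ is $\ell_s=q_1(s)(x-a_1)+q_2(s)(y-a_2)-s$. The $q_i$ are upper semicontinuous, so the maximum $\tilde u=\max_s\ell_s$ is attained at every type.

By construction $\tilde u\le u$ on the bottom and left edges. Each plane of the original menu lies below $u$ and has value $-s$ at $(a_1,a_2)$ for some $s\in[0,S]$. Its slopes are thus at most $q_1(s)$ and $q_2(s)$, and it lies below $\ell_s$ on $V$. Hence $\tilde u\ge u$, with equality on those two edges, and~\eqref{eq:R} gives $R(\tilde u)\ge R(u)$.
\end{proof}

\section{Part II: small menus}\label{sec:II}

Throughout this section Condition 2 holds. Hence $N$ is monotone: $u\ge u'$ implies $N(u)\ge N(u')$.

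\subsection{Reduction to two edges}

An \emph{edge function} is a nonnegative convex function on an interval, with slopes in $[0,1]$. For edge functions $g$ on $[a_1,b_1]$ and $h$ on $[a_2,b_2]$, define
\begin{align*}
U_{g,h}(x,y)&=\max\{0,\ g(x)+y-b_2,\ h(y)+x-b_1\},\\
J(g,h)&=B_2\int gf_1\,dx+B_1\int hf_2\,dy-N(U_{g,h}).
\end{align*}
We do not require $g(b_1)=h(b_2)$, so either function may be changed without regard to the other.

\begin{lemma}\label{lem:edges}
If $u$ is feasible, $g=u(\cdot,b_2)$ and $h=u(b_1,\cdot)$, then $R(u)\le J(g,h)$. For all edge functions $g$ and $h$, the function $U_{g,h}$ is feasible and $J(g,h)\le R(U_{g,h})$.
\end{lemma}

\begin{proof}
As $u$ is nonnegative and $1$-Lipschitz in each variable, $u\ge U_{g,h}$. So $N(u)\ge N(U_{g,h})$, which is the first claim. For the second, $U_{g,h}$ is a maximum of convex functions with slopes in $[0,1]$, one of which is $0$. It is at least $g$ on the top edge and at least $h$ on the right edge. Now apply~\eqref{eq:R}.
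\end{proof}

\subsection{Constant power rates}

\[
\textbf{Condition 3: }\ \PR_1\text{ and }\PR_2\text{ are constant.}
\]

\begin{theorem}[Main theorem, {\cite[Theorem 5.2]{WT}}]\label{thm:four}
Under Conditions 2 and 3, some optimal mechanism has at most 4 menu items. They have the form
\[
(0,0,0),\qquad(\beta,1,t_1),\qquad(1,\alpha,t_2),\qquad(1,1,t_3).
\]
\end{theorem}

The bound is attained by uniform values on $[0,1]^2$~\cite{MV06,Pav2}. The proof uses two lemmas. The first finds a target for $g$ when $h$ is fixed, and the second moves $g$ towards it.

Let $\nu_x$ be the measure on $[a_2,b_2]$ with density $\Delta(x,y)f_2(y)$ and an atom of mass $A_2$ at $a_2$. It is the weight that $N$ puts on the column above $x$.

\begin{lemma}\label{lem:target}
Fix an edge function $h$, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\nu_x([a_2,b_2])\le B_2$ for all $x$. In this case put $T\equiv+\infty$.
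\item[(b)] Some $p\in[a_2,b_2]$ satisfies $\nu_x((p,b_2])\le B_2\le\nu_x([p,b_2])$ for all $x$. In this case put
\[
T(x)=\delta+(x-c)^+,\qquad\text{where }\delta=b_2-p\ge0\text{ and }c=b_1-h(p)\le b_1 .
\]
\end{enumerate}
If $g$ and $\tilde g$ are edge functions, $\tilde g$ lies between $g$ and $T$, and $\tilde g(a_1)\le g(a_1)$, then $J(\tilde g,h)\ge J(g,h)$.
\end{lemma}

\begin{proof}
Let $w(x,y)=(h(y)+x-b_1)^+$. Summing column by column,
\[
J(g,h)=\int\Phi_x(g(x))f_1\,dx-A_1\int U_{g,h}(a_1,y)f_2\,dy+B_1\int hf_2\,dy,
\]
where
\[
\Phi_x(v)=B_2v-\int\max\{v+y-b_2,\ w(x,y)\}\,d\nu_x(y).
\]
The last term of $J$ does not involve $g$. The middle term depends on $g$ only through $g(a_1)$, and weakly rises when $g(a_1)$ falls. So it suffices to show that $\Phi_x$ is nondecreasing below $T(x)$ and nonincreasing above it.

The function $\Phi_x$ is concave, and its left derivative at $v$ is $B_2-\nu_x(E_v)$, where
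\[
E_v=\{y:\ v>w(x,y)+b_2-y\}.
\]
This settles case (a). In case (b), note that $w(x,y)+b_2-y$ is nonincreasing in $y$ and equals $T(x)$ at $y=p$. If $v\le T(x)$, then $E_v\subseteq(p,b_2]$ and the derivative is nonnegative. If $v>T(x)$, then $E_v\supseteq[p,b_2]$ and the derivative is nonpositive.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $g$ be an edge function on $[a,b]$. Let $T\equiv+\infty$, or let $T(x)=\delta+(x-c)^+$ with $\delta\ge0$ and $c\le b$. Then there is an edge function $\tilde g$ between $g$ and $T$, with $\tilde g(a)\le g(a)$, that is the maximum of a line of slope $1$ and at most one other line of slope in $[0,1]$.
\end{lemma}

\begin{proof}
For finite $T$, write $T=\max\{\delta,m\}$ with $m(x)=\delta+x-c$.

\emph{Case 1: $T\equiv+\infty$ or $g(a)\le m(a)$.} Take $\tilde g(x)=g(a)+x-a$. Then $g\le\tilde g\le T$.

\emph{Case 2: $g(a)\ge T(a)$.} Take $\tilde g=T$.

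\emph{Case 3: $m(a)<g(a)<\delta$.} Here $a<c$. The edge function $\hat g=\max\{g,m\}$ has $\hat g(a)=g(a)<\delta\le\hat g(c)$, so $\hat g(K)=\delta$ for some $K\in(a,c]$. Let $\ell$ be the line that meets $\hat g$ at $a$ and $K$, and take $\tilde g=\max\{\ell,m\}$. Then $\tilde g(a)=g(a)$, and convexity gives
\begin{align*}
\text{on }[a,K]:&\quad \hat g\le\ell\le\delta,\quad\text{so}\quad g\le\tilde g\le T;\\
\text{on }[K,b]:&\quad \delta\le\ell\le\hat g,\quad\text{so}\quad T\le\tilde g\le\max\{g,T\}.
\end{align*}
In all cases $\tilde g\ge\min\{g,T\}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Condition 3, $\nu_x$ is a single measure $\nu$. If its mass is at most $B_2$, then (a) of Lemma~\ref{lem:target} holds. Otherwise (b) holds: take $p=a_2$ if $\nu((a_2,b_2])\le B_2$, and else choose $p$ with $\nu((p,b_2])=B_2$. The same is true with the two items exchanged.

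Let $u$ be optimal, with top edge $g$ and right edge $h$. Keeping $h$ fixed, replace $g$ by the function $\tilde g$ of Lemma~\ref{lem:chord}. Then, keeping $\tilde g$ fixed, replace $h$ by $\tilde h$ in the same way. By Lemmas~\ref{lem:edges} and~\ref{lem:target},
\[
R(u)\le J(g,h)\le J(\tilde g,h)\le J(\tilde g,\tilde h)\le R(U_{\tilde g,\tilde h}).
\]
So $U_{\tilde g,\tilde h}$ is optimal. It is the maximum of $0$, a plane with gradient $(\beta,1)$, a plane with gradient $(1,\alpha)$, and two planes with gradient $(1,1)$. The lower of the last two can be dropped.
\end{proof}

The lemmas need only that $p$ is independent of $x$. This also happens under the next condition.
\[
\textbf{Condition 4: }\ -2\le\PR_1\le A_2-2\quad\text{and}\quad-2\le\PR_2\le A_1-2 .
\]

\begin{theorem}[{\cite[Theorem 5.6]{WT}}]\label{thm:three}
Under Conditions 2 and 4, some optimal mechanism has at most 3 menu items.
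\end{theorem}

\begin{proof}
Since $\int(1+\PR_2)f_2=B_2-A_2$, we have $\nu_x([a_2,b_2])=B_2+2+\PR_1(x)$. Condition 4 thus says that (b) holds with $p=a_2$, and likewise with the items exchanged. So the previous proof applies. Name the items so that $g(a_1)+a_2-b_2\le h(a_2)+a_1-b_1$. This inequality is $g(a_1)\le m(a_1)$, which is Case 1 of Lemma~\ref{lem:chord}. Hence $\tilde g$ is one line of slope $1$, and the item $(\beta,1,t_1)$ is absent.
\end{proof}

An item with price $t$ is bought only by types with $x+y\ge t$, so it earns no more than the best bundle price. As noted in~\cite{WT}, bundling therefore earns at least a third of the optimum in Theorem~\ref{thm:four}, and at least half in Theorem~\ref{thm:three}.

\subsection{Increasing power rates}

\[
\textbf{Condition 5: }\ \PR_1\text{ and }\PR_2\text{ are weakly increasing.}
\]

\begin{theorem}[{\cite[Theorem 5.7]{WT}}]\label{thm:six}
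Under Conditions 2 and 5, if $f_1=f_2$, some optimal mechanism has at most 6 menu items.
\end{theorem}

In~\cite{WT} this condition is worded as ``weakly monotone'', but the proof there uses that the power rate increases. We claim nothing for decreasing power rates. For truncated exponential densities, which are of that kind, the optimal mechanism found in~\cite{GK} offers a continuum of lotteries.

In the proof, given in the appendix, symmetry leaves a single edge function. One part of it has a constant target, and the objective is affine in the other part.

\subsection{Uniform densities and unit demand}

A unit-demand buyer can receive only allocations with $q_1+q_2\le1$.

\begin{theorem}[{\cite[Theorem 5.10]{WT}}]\label{thm:five}
For a unit-demand buyer with uniform $f_1$ and $f_2$, some optimal mechanism has at most 5 menu items.
\end{theorem}

Here diagonals take the place of columns. We show in the appendix that the target has at most four pieces, each concave or infinite. The following lemma then supplies one menu item per piece.

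\begin{lemma}\label{lem:line}
Let $\gamma$ be convex on $\mathbb R$ with slopes in $[0,1]$, and let $I$ be a compact interval of positive length. Let $T$ be continuous and concave on $I$, or identically $+\infty$. Then some line $\ell$ with slope in $[0,1]$ lies between $\gamma$ and $T$ on $I$, and satisfies $\ell\le\gamma$ outside $I$.
\end{lemma}

\begin{thebibliography}{99}\small
\bibitem{BM} S. Bikhchandani and D. Mishra. Selling two identical objects. arXiv:2009.11545.
\bibitem{DDT} C. Daskalakis, A. Deckelbaum and C. Tzamos. Strong duality for a multiple-good monopolist. \emph{Econometrica} 85(3), 2017.
\bibitem{GK} Y. Giannakopoulos and E. Koutsoupias. Selling two goods optimally. ICALP 2015; arXiv:1510.03399.
\bibitem{HN} S. Hart and N. Nisan. The menu-size complexity of auctions. EC 2013.
\bibitem{HR} S. Hart and P. Reny. Maximal revenue with multiple goods: nonmonotonicity and other observations. \emph{Theoretical Economics} 10, 2015.
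\bibitem{MV06} A. Manelli and D. Vincent. Bundling as an optimal selling mechanism for a multiple-good monopolist. \emph{J. Economic Theory} 127, 2006.
\bibitem{MV07} A. Manelli and D. Vincent. Multidimensional mechanism design: revenue maximization and the multiple-good monopoly. \emph{J. Economic Theory} 137, 2007.
\bibitem{Mye} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6(1), 1981.
\bibitem{Pav1} G. Pavlov. A property of solutions to linear monopoly problems. \emph{B.E. J. Theoretical Economics} 11(1), Article 4, 2011.
\bibitem{Pav2} G. Pavlov. Optimal mechanism for selling two goods. \emph{B.E. J. Theoretical Economics} 11(1), Article 3, 2011.
\bibitem{TW} P. Tang and Z. Wang. Optimal mechanisms with simple menus. \emph{J. Mathematical Economics} 69, 2017.
\bibitem{Thi} D. Thirumulanathan. On deterministic optimal mechanisms in a two-item setting for distributions with nondecreasing density. arXiv:2608.22371.
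\bibitem{TSN1} D. Thirumulanathan, R. Sundaresan and Y. Narahari. Optimal mechanisms for selling two items to a single buyer having uniformly distributed valuations. arXiv:1610.06718.
\bibitem{TSN2} D. Thirumulanathan, R. Sundaresan and Y. Narahari. On optimal mechanisms in the two-item single-buyer unit-demand setting. arXiv:1705.01821.
\bibitem{WT} Z. Wang and P. Tang. Optimal mechanisms with simple menus. arXiv:1311.5966, 2013.
\end{thebibliography}

\appendix
\section{Appendix: remaining proofs for Section~\ref{sec:II}}

Nothing in this appendix is needed for Theorem~\ref{thm:four}.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Drop the indices from $a_i,b_i,f_i,A_i,B_i$. The functional $J$ is symmetric, and it is concave because $U_{g,h}$ is pointwise convex in $(g,h)$. By averaging and Lemma~\ref{lem:edges}, it suffices to improve $J(g,g)$. For $y\ge x$ we have $U_{g,g}(x,y)=(g(x)+y-b)^+$. Hence
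\[
\tfrac12J(g,g)=\int_a^b\Psi_x(g(x))f(x)\,dx-A\int_a^b(g(a)+y-b)^+f(y)\,dy,
\]
where
\[
\Psi_x(v)=Bv-\int_x^b(v+y-b)^+\Delta(x,y)f(y)\,dy .
\]
Each $\Psi_x$ is concave, and it is affine for $v\ge b-x$. Let $M$ be the least $x$ with $g(x)\ge b-x$. Let $\tau$ be a supporting line of $g$ at $M$, with slope $\sigma\in[0,1]$.

\emph{Right of $M$.} On $(M,b)$ the slope of $g$ is nondecreasing with values in $[\sigma,1]$. So on $[M,b]$, $g$ is an average of the functions $g_s(x)=\tau(x)+(1-\sigma)(x-s)^+$ under a probability measure on $s\in[M,b]$. All of them satisfy $g_s(x)\ge g(M)\ge b-x$, which is the range where $\Psi_x$ is affine. Hence some $s$ has $\int_M^b\Psi_x(g_s(x))f\,dx\ge\int_M^b\Psi_x(g(x))f\,dx$.

\emph{Left of $M$.} Suppose $M>a$, so that $g(M)=b-M$. For $x\le M$ and $0\le v\le g(M)$,
\[
\Psi_x'(v)=B-\int_{b-v}^b\Delta(x,y)f(y)\,dy .
\]
This is continuous in $v$, and nonincreasing in both $v$ and $x$ by Conditions 2 and 5. So there is $K\in[a,M]$ such that $\Psi_x'(g(x))$ is nonnegative on $[a,K)$ and nonpositive on $(K,M]$. For $x<x'<K$ we get $\Psi_x'(g(x'))\ge\Psi_{x'}'(g(x'))\ge0$, and letting $x'\to K$ gives $\Psi'_x(g(K))\ge0$. In the same way $\Psi'_x(g(K))\le0$ for $K<x\le M$.

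Thus moving $g(x)$ towards the constant $g(K)$ weakly raises $\Psi_x(g(x))$. Let $\ell$ be the line that meets $g$ at $a$ and $K$; if $K=a$ or $M=a$, let $\ell\equiv g(a)$. On $[a,M]$ the function $\max\{\ell,\tau\}$ lies between $g$ and $g(K)$, and it equals $g(a)$ at $a$.

Now put $\tilde g(x)=\max\{\ell(x),\ \tau(x),\ \tau(s)+x-s\}$. It equals $\max\{\ell,\tau\}$ on $[a,M]$. It equals $g_s$ on $[M,b]$, because $\ell\le\tau$ there. So $J(\tilde g,\tilde g)\ge J(g,g)$. The menu of $U_{\tilde g,\tilde g}$ consists of the null item, the bundle, the two items given by $\ell$ and $\tau$, and their mirror images.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
The set of points of $I$ where $\gamma<T$ is an interval. Suppose it is nonempty, with endpoints $s<k$, and let $\ell$ meet $\gamma$ at $s$ and $k$. Then $\gamma\le\ell\le T$ on $[s,k]$ and $\ell\le\gamma$ elsewhere. If $I$ extends beyond $k$, the concave function $T-\ell$ is nonnegative at $s$ and zero at $k$, so $T\le\ell$ beyond $k$. The same holds to the left of $s$.

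If the set is empty, separate the epigraph of $\gamma$ from the hypograph of $T$ by a line $\ell$. It is not vertical, since $\gamma$ is finite on $\mathbb R$. So $T\le\ell$ on $I$ and $\ell\le\gamma$ on $\mathbb R$, and the latter forces its slope into $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Formula~\eqref{eq:R} and the existence of an optimum are unaffected by the constraint $q_1+q_2\le1$. For $d\in[a_1-b_2,b_1-a_2]$, the diagonal $x-y=d$ meets $V$ at the heights from $y_-=\max\{a_2,a_1-d\}$ to $y_+=\min\{b_2,b_1-d\}$. Let $L=y_+-y_-$. Multiply~\eqref{eq:R} by the area $|V|$. The weight is then $3$ inside $V$, while the upper and lower ends of the diagonal have weights
\[
B=\begin{cases}b_2,&d\le b_1-b_2,\\ b_1,&d>b_1-b_2,\end{cases}\qquad\qquad
A=\begin{cases}a_1,&d<a_1-a_2,\\ a_2,&d\ge a_1-a_2.\end{cases}
\]

Let $u$ be optimal, and put $\gamma(d)=u(y_++d,y_+)-y_+$. This is the supremum over the menu of $q_1d-(1-q_1-q_2)y_+(d)-t$. Each of these functions is convex with slopes $q_1$ and $1-q_2$. So $\gamma$ is convex with slopes in $[0,1]$, and we extend it to $\mathbb R$ with these properties.

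For any such $\gamma$, define $U_\gamma(x,y)=(y+\gamma(x-y))^+$, which is a feasible unit-demand utility. Define also
\[
J(\gamma)=\int\Phi_d(\gamma(d)+y_+)\,dd,\qquad \Phi_d(v)=Bv-3\int_0^L(v-r)^+dr-A(v-L)^+ .
\]
Since $q_1+q_2\le1$, we have $u\ge U_\gamma$ for the $\gamma$ obtained from $u$. As in Lemma~\ref{lem:edges}, $|V|R(u)\le J(\gamma)$ for this $\gamma$, and $J(\gamma)\le|V|R(U_\gamma)$ for every $\gamma$.

The derivative of $\Phi_d$ is $B-3v^+$ for $v<L$, and $B-3L-A$ for $v>L$. So $J$ weakly rises when $\gamma$ moves towards the target
\[
T(d)=\begin{cases}+\infty,&B>3L+A,\\ \min\{B/3,L\}-y_+,&\text{otherwise.}\end{cases}
\]
On each side of $d=b_1-b_2$, the weight $B$ is constant, $y_+$ is affine and $L$ is concave. Hence the finite expression is concave on each side.

Consider the left side. For $d<a_1-a_2$ the quantity $3L+A$ increases with $d$, and for $d\ge a_1-a_2$ it equals $3b_2-2a_2\ge B$. So $T$ is infinite exactly on an initial interval, possibly empty. By symmetry, on the right side $T$ is infinite exactly on a final interval. The range of $d$ thus splits, apart from endpoints, into at most four intervals of the kind in Lemma~\ref{lem:line}.

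Let $\tilde\gamma$ be the maximum of the corresponding lines. Inside each interval its own line lies between $\gamma$ and $T$, and the other lines lie below $\gamma$. So $\tilde\gamma$ lies between $\gamma$ and $T$ almost everywhere, and $U_{\tilde\gamma}$ is optimal. It is the maximum of $0$ and at most four planes.
\end{proof}

Finally we examine the equality cases in the proof of the main theorem. The result goes beyond what is proved in~\cite{WT}.

\begin{proposition}\label{prop:every}
Under Conditions 2 and 3, every optimal mechanism uses at most 4 menu items outside a null set of types.
\end{proposition}

\begin{proof}
Let $u$ be optimal, with edges $g$ and $h$, and let $U=U_{g,h}$. By Lemma~\ref{lem:edges}, $(g,h)$ maximizes $J$ and $N(u)=N(U)$. We first show that $g=\tilde g$; by symmetry, $h$ then has the same two-line form.

Suppose $\nu$ has mass at most $B_2$, so that $\tilde g(x)=g(a_1)+x-a_1$. If $\tilde g\ne g$, then $\tilde g(b_1)>h(b_2)$, and $U_{\tilde g,h}$ exceeds $h$ on part of the right edge. This gives $R(U_{\tilde g,h})>J(\tilde g,h)\ge R(u)$, a contradiction.

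Suppose $\nu$ has mass greater than $B_2$. Then $\nu(\{y\ge p'\})$ is less than $B_2$ for $p'>p$, and greater than $B_2$ for $p'<p$. By continuity of $w$, the function $\Phi_x$ is strictly monotone on each side of $T(x)$. Again $g=\tilde g$.

So $U$ is a maximum of at most four planes, and it remains to show $u=U$. We know that $u\ge U$, with equality on the top and right edges. If $\Delta>0$, then $N(u)=N(U)$ forces equality everywhere.

Let $\Delta=0$. We still get equality on the bottom edge if $A_2>0$, and on the left edge if $A_1>0$. Now $\nu$ is the atom $A_2$, and $(A_1-B_1)+(A_2-B_2)=1$. We may name the items so that $A_2>B_2$ and $h$ is a line of slope $1$. This follows from the above if some $A_i\le B_i$, and otherwise from the naming argument in Theorem~\ref{thm:three}. Then $p=a_2$ and $U=(g(x)+y-b_2)^+$.

On a column with $g(x)\ge b_2-a_2$, we have $u(x,y)\le u(x,a_2)+y-a_2=U(x,y)$. If $A_1=0$, the constraint $\tilde g(a_1)\le g(a_1)$ is not needed, so $g=T$ and all columns are of this kind. If $A_1>0$, the other columns form a strip on which $g$ is affine, by Cases 1 and 3 of Lemma~\ref{lem:chord}. The line $g(x)+y=b_2$ cuts this strip into polygons whose vertices lie on the boundary of $V$. On each polygon $U$ is affine and agrees with $u$ at the vertices, so $u\le U$ by convexity.
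\end{proof}

\end{document}
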